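# Dualities of lattice gauge theories in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bounded spread automorphisms, or dualities, of the observable algebra of Hamiltonian lattice gauge theory on $\mathbb Z^3$ with a finite abelian gauge group $A$. To each duality we assign a symplectic automorphism of $\widehat A\times A$ and a quadratic form. We show that this pair is a complete invariant modulo finite depth circuits and ordinary quantum cellular automata (QCA), and we determine its range. In particular, the group of dualities modulo circuits is a central extension of $S_4$ for $A=\mathbb Z_2$, and of $SL(2,\mathbb Z_N)$ for $A=\mathbb Z_N$ with $N$ odd, by the group of ordinary QCA. This proves, relative to ordinary QCA, a classification conjectured by Inamura, Wojdel, Fidkowski and Schäfer-Nameki. Allowing infinite dimensional ancillas, we extend the result to every compact Lie gauge group with finite center.

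## 1. Introduction

An exact duality of a quantum lattice model is a change of variables that takes local observables to local observables. Algebraically, it is an automorphism with *bounded spread*: it enlarges supports by at most a fixed distance. For a tensor product of matrix algebras these automorphisms are the quantum cellular automata. When a symmetry or a Gauss law is imposed, new ones appear, such as Kramers–Wannier duality. It is natural to ask for a list of all of them, up to finite depth circuits.

Much is known for spin chains. Dualities act on the braided category of DHR bimodules [Jon24], this action controls whether they extend to the full chain [JSW24], and for finite abelian symmetries there is a complete classification [MLC24].

In three spatial dimensions the basic example is gauge theory with a finite abelian group $A$. Its observable algebra can also be described as the algebra of operators with a topological 1-form symmetry [IWFS26, SS26]. It has Wegner's electric-magnetic duality $S$ [Weg71] and the Tsui–Wen entangler $T$ [TW20]. The corresponding operations on continuum theories are studied in [GKSW15, BLT20], and are organized by a graded Witt group in [BDSY24].

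Inamura, Wojdel, Fidkowski and Schäfer-Nameki [IWFS26] computed lattice relations between $S$ and $T$ for $A=\mathbb Z_p$, and conjectured that the pointed graded Witt group classifies *all* dualities. That group is a central extension of $S_4$ (for $p=2$) or $SL(2,\mathbb Z_p)$ (for odd $p$) by the pointed Witt group, which stands for the ordinary QCA. The difficulty is the upper bound, since a general duality need not be Clifford or translation invariant, and no structure theorem was available.

To state our result, put $V=\widehat A\times A$, written additively, and
$$b((\chi,a),(\chi',a'))=\chi(a'),\qquad \omega(v,w)=b(v,w)/b(w,v).$$
Let $\mathrm{Sp}(V)$ be the group of automorphisms of $V$ preserving $\omega$. Let $\mathbf{Ps}(A)$ be the following version of Weil's pseudosymplectic group [Wei64]. Its elements are pairs $(g,q)$ with $g\in \mathrm{Sp}(V)$ and $q:V\to U(1)$, such that
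$$q(-v)=q(v),\qquad \frac{q(v+w)}{q(v)q(w)}=\Delta_g(v,w):=\frac{b(gv,gw)}{b(v,w)}.$$
The product is $(g,q)(g',q')=(gg',(q\circ g')\,q')$. The kernel of $\mathbf{Ps}(A)\to\mathrm{Sp}(V)$ is $\mathrm{Hom}(V,\pm1)$.

Write $\mathbf{Dual}(A)$ for the group of dualities modulo circuits and the addition of ancillary spins, and $\mathbf{QCA}_3$ for the same group without a gauge field. The ancillas may be taken all finite dimensional or all infinite dimensional, and our first theorem holds in both settings.

**Theorem A.** *For every finite abelian group $A$ there is a central extension*
$$1\longrightarrow \mathbf{QCA}_3\longrightarrow \mathbf{Dual}(A)\longrightarrow \mathbf{Ps}(A)\longrightarrow 1 .$$

**Corollary B.** *After adding ancillas, every duality of $\mathbb Z_N$ gauge theory is a product of a word in $S$ and $T$, an ordinary QCA, and a finite depth circuit. The group $\mathbf{Dual}(\mathbb Z_N)/\mathbf{QCA}_3$ is $SL(2,\mathbb Z_N)$ for odd $N$, and an extension of $SL(2,\mathbb Z_N)$ by $\mathbb Z_2^2$ for even $N$. For $N=2$ it is $S_4$.*

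Thus the gauge field contributes exactly the conjectured finite group, and it trivializes no ordinary QCA. We do not compute $\mathbf{QCA}_3$ itself, which for finite dimensional spins was recently shown to be non-trivial [Yan26, KLH26]. Nor do we compute the class of the extension.

The abelian case also determines the non-abelian one.

**Theorem C.** *Allow infinite dimensional ancillas. The observable algebras of the lattice gauge theories of two compact Lie groups with finite centers are bounded spread isomorphic if and only if the centers are isomorphic. For such a group $G$, the group of dualities modulo circuits is a central extension of $\mathbf{Ps}(Z(G))$ by $\mathbf{QCA}_3$.*

For example, the observable algebra of $SU(N)$ gauge theory has an exact duality exchanging electric and magnetic charges. It preserves locality, but we do not claim that it preserves the Kogut–Susskind Hamiltonian.

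The map $g$ records how a duality permutes the charges of large loop operators. To define $q$, we construct loop operators that have been transformed by the duality along only part of their length. The points where the transformation is switched on behave like particles, and their commutators define a braiding. When $g$ and $q$ are trivial, we build a circuit that undoes the duality on all loops of a coarse grid. The remaining degrees of freedom are ordinary spins.

Several ingredients come from earlier work. Loop charges go back to 't Hooft [tH78], and their operator algebraic meaning is discussed in [CHMP21]. The form $q$ is a relative version of the T-junction statistics of Levin and Wen [LW03]. Truncated symmetries and their crossed modules appear in [EN14, KS25], and anomaly-free symmetries of chains are disentangled in [SSh25, BDDC25]. The main outside results we use are the index theorem of [GNVW12] and the classification of braided categorical groups [JS93].

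## 2. Nets of loop operators

We use the $\ell^\infty$ distance and write $X^{+r}$ for the closed $r$-neighborhood of $X$. A *box* is a product of three closed intervals. Chains on the cubic lattice are finitely supported, and $Z_1(V)=Z_1(\mathbb Z)\otimes V$ is the group of 1-cycles with coefficients in $V$. A *loop* is a simple closed oriented lattice path. We write $[x,y]=xyx^{-1}y^{-1}$.

Let $\delta=(\frac12,\frac12,\frac12)$. For integer cycles put
$$\lambda(\gamma,\gamma')=\mathrm{Lk}(\gamma,\gamma'+\delta),\qquad J(\gamma,\gamma')=\lambda(\gamma,\gamma')-\lambda(\gamma',\gamma).$$
For $0<|t|\le1$ the curve $\gamma'+t\delta$ misses the lattice. Hence $\lambda=\mathrm{Lk}$ on disjoint cycles.

For a small generic vector $\epsilon$, the number $J(\gamma,\gamma')$ counts with signs the crossings of $\gamma$ by $\gamma'+t\delta+\epsilon$ as $t$ runs over $[-1,1]$. This extends $J$ to a bilinear form of finite range on all 1-chains. It also computes $J$ for two loops that meet only in a vertex. Projected along $\delta$, the six edges at that vertex become six rays in a plane. Then $J=\pm1$ if the rays of the two loops alternate, and $J=0$ otherwise.

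Extend $b$ to a bicharacter of $Z_1(V)$ by $b(v\gamma,w\gamma')=b(v,w)^{\lambda(\gamma,\gamma')}$.

**Definition 2.1.** The *gauge algebra* $\mathcal A$ is the $*$-algebra with a basis of unitaries $U(c)$, $c\in Z_1(V)$, and product $U(c)U(c')=b(c,c')U(c+c')$.

Here $U(\chi\gamma)$ is a Wilson loop on $\gamma$, and $U(a\gamma)$ is a 't Hooft loop on the dual cycle $\gamma+\delta$. Expanding in Pauli operators identifies $\mathcal A$ with the algebra of gauge invariant local operators on $\bigotimes_{\text{edges}}\mathbb C[A]$, modulo the Gauss law. We have
$$\Omega(c,c'):=[U(c),U(c')]=b(c,c')/b(c',c).$$
For disjoint cycles this gives $\Omega(v\gamma,w\gamma')=\omega(v,w)^{\mathrm{Lk}(\gamma,\gamma')}$. If $g\in\mathrm{Sp}(V)$, then $\Delta_g$ is symmetric, and so for arbitrary cycles
$$\Omega(v\gamma,w\gamma')/\Omega(gv\gamma,gw\gamma')=\Delta_g(v,w)^{-J(\gamma,\gamma')}.\tag{1}$$

A *spin net* $M$ is the algebra of finitely supported operators on a family of Hilbert spaces $H_x$, $x\in\mathbb Z^3$. In the *finite setting* all $H_x$ are finite dimensional, with no uniform bound, as in [JY26, Lud26]. In the *infinite setting* they are all separable and infinite dimensional, as in [JST26].

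Put $\mathcal B=\mathcal A\otimes M$. The *support* of $x=\sum_cU(c)\otimes m_c$ is the union of the cycles $c$ with $m_c\ne0$ and the supports of the $m_c$. Let $\mathcal B(X)$ be the algebra of elements supported in $X$. The *generators* are the plaquette operators $U(v\,\partial p)$ and the single spin operators.

**Lemma 2.2.**

1. *If $X$ is a box, then $\mathcal B(X)$ commutes with $\mathcal B(\mathbb R^3\setminus X)$.*
2. *Every point of the support of $x$ is within distance $1$ of a generator that does not commute with $x$.*

*Proof.* A cycle in a box does not link a cycle outside it, which gives the first claim. For each edge $e$ there are plaquettes $p,p'$ within distance $1$ of $e$ such that $\lambda(\gamma,\partial p)=\lambda(\partial p',\gamma)=\gamma(e)$. Conjugation by their operators multiplies $U(c)$ by arbitrary characters of $c(e)$. This detects the edges in the support, and the single spin operators detect the sites. ∎

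### 2.1 Bounded spread isomorphisms and dualities

**Definition 2.3.** A $*$-isomorphism $\alpha$ has *spread at most $r$* if $\operatorname{supp}\alpha^{\pm1}(x)\subseteq(\operatorname{supp}x)^{+r}$ for all $x$. A *duality* is an automorphism of $\mathcal B$ with bounded spread.

By Lemma 2.2, it suffices to check this on generators, at the cost of adding a constant to $r$. Indeed, if a generator $y$ is far from the support of $x$, then $\alpha^{-1}(y)$ lies in a box missing that support, so $y$ commutes with $\alpha(x)$.

A *layer* is conjugation by a family of commuting unitaries, the *gates*, indexed by lattice points and supported within a fixed distance of them. A *circuit* is a finite composition of layers. By the coloring argument of [Jon24, Section 2.1], this agrees with the usual definition using disjoint gates. Circuits form a normal subgroup.

Dualities of $\mathcal A\otimes M$ and $\mathcal A\otimes M'$ are *equivalent* if their extensions by the identity to some $\mathcal A\otimes M\otimes M'\otimes M''$ differ by a circuit. The equivalence classes form the group $\mathbf{Dual}(A)$, and $\mathbf{QCA}_3=\mathbf{Dual}(0)$. The homomorphism $\mathbf{QCA}_3\to\mathbf{Dual}(A)$ is $\psi\mapsto\mathrm{id}\otimes\psi$. Its image is central, because $\psi$ can be made to act on fresh spins.

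We use the following conventions. The integer $r\ge1$ bounds the spread of the dualities under discussion. The symbol $O(r)$ denotes a length bounded by an absolute constant times $r$, and *near* means within distance $O(r)$. Two automorphisms *agree on* a region if they agree on the generators there. For automorphisms of spread $O(r)$, agreement passes to products and inverses after the region is shrunk by $O(r)$.

### 2.2 Coarse graining

A *grid* $\Gamma$ is the union of the lattice lines through the points of a product of three arithmetic progressions. It divides space into boxes, its *cells*. Let $\mathcal A_\Gamma$ be the span of the $U(c)$ with $c$ supported in $\Gamma$. The next lemma is an algebraic form of the usual renormalization of the toric code [AV08].

**Lemma 2.4.** *We have $\mathcal A=\mathcal A_\Gamma\otimes\bigotimes_KN_K$, where $K$ runs over the cells of $\Gamma$. Each $N_K$ is a full matrix algebra spanned by operators $U(c)$ supported in $K^{+1}$.*

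*Proof.* First consider the line, with consecutive coarse vertices $p<p'$. Let $\iota$ be subdivision of coarse chains. Let $\pi$ be the chain map that collapses $[p+1,p']$ to $p'$ and sends $[p,p+1]$ to the coarse edge. Let $h$ send a vertex $n\in(p,p']$ to minus the path from $n$ to $p'$. Then
$$\pi\iota=1,\qquad 1-\iota\pi=\partial h+h\partial,\qquad h\iota=0,\qquad \pi h=0,\qquad h^2=0.$$
Both $h$ and $\iota\pi$ preserve the *block* spanned by the vertices in $(p,p']$ and the edges in $[p,p']$. Taking tensor products gives maps with the same properties in three dimensions, with one block in each cell.

Choose, block by block, a basis $x_j$ of the image of $h$ on 1-chains. Put $z_j=\partial x_j$, and define 1-cochains by $h\gamma=\sum_j\varphi_j(\gamma)x_j$. Both $z_j$ and $\varphi_j$ are supported in the cell of $x_j$. Since $h\partial h=h$, we have
$$\varphi_j(z_k)=\delta_{jk},\qquad \varphi_j\iota=0,\qquad \pi z_j=0.$$
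Every cycle satisfies $\gamma=\iota\pi\gamma+\sum_j\varphi_j(\gamma)z_j$.

For a finitely supported 1-cochain $\varphi$, let $\varphi^\sharp$ be the unique cycle with $\lambda(\gamma,\varphi^\sharp)=\varphi(\gamma)$ for all cycles $\gamma$. It is the boundary of the dual 2-chain, translated by $-\delta$, and every cycle has this form. If $\varphi$ is the pullback under $\pi$ of the indicator of a coarse edge, then $\varphi^\sharp$ is the boundary of a coarse plaquette. On cycles, $\varphi=\varphi\iota\pi+\sum_j\varphi(z_j)\varphi_j$.

Thus both the $z_j$ and the $\varphi_j^\sharp$ are bases of complements to the cycles in $\Gamma$. For each $j$, the operators $U(\chi z_j)$ and $U(a\varphi_j^\sharp)$ generate a full matrix algebra. These algebras commute with each other and with $\mathcal A_\Gamma$. Group them by cells. ∎

**Corollary 2.5.**

1. *For every box $X$ there is a type I factor between $\mathcal B(X)$ and $\mathcal B(X^{+O(1)})$. In particular, a unitary $u$ is determined up to phase by $\operatorname{Ad}u$.*
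2. *A duality fixing the generators outside a box $X$ is $\operatorname{Ad}u$ for a unitary supported in $X^{+O(1)}$.*
3. *Suppose $\operatorname{Ad}u$ has spread at most $r$, and $u$ is supported in boxes $X_1,\dots,X_n$ whose mutual distances exceed $r+O(1)$. Then $u=u_1\cdots u_n$ with unitaries $u_i$ supported in $X_i\cap\operatorname{supp}u$.*

*Proof.* Choose a grid with a cell $K$ slightly larger than $X$, and let $F$ be the product of $N_K$ with the spins in its block. The other tensor factors commute with $\mathcal B(X)$, which proves the first claim.

Cycles outside a box are sums of plaquettes outside it. So a duality as in the second claim fixes the other factors, preserves $F$, and is inner.

For the third claim, choose commuting factors $F_i\supseteq\mathcal B(X_i)$ as in the first. Then $uF_iu^*$ lies in $\bigotimes_jF_j$ and commutes with $F_j$ for $j\ne i$. The same holds for $u^*$. Hence $\operatorname{Ad}u$ preserves each $F_i$, and $u$ is a product. ∎

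In the infinite setting, a duality maps such a factor onto a relative commutant, and is therefore normal on it. So in both settings it is determined on a box by its values on generators.

## 3. Invariants of dualities

### 3.1 The action on charges

For an oriented lattice line $\ell$, let $\beta_v$ be the pointwise limit of $\operatorname{Ad}U(v\gamma)$ over growing squares $\gamma$ with one side exhausting $\ell$. This is an action of $V$ that fixes $M$ and multiplies each $U(c)$ by a scalar. Given $\alpha$, put $\beta'_v=\alpha\beta_v\alpha^{-1}$.

**Proposition 3.1.** *Let $\alpha$ be an isomorphism of spread at most $r$ between the algebras $\mathcal B$ of two gauge groups $A,A'$. There is a unique isomorphism $g:V\to V'$ preserving $\omega$ such that, for every line $\ell$, we have $\beta'_v=\beta_{gv}$ on all elements supported outside $\ell^{+r}$.*

*Proof.* Call a coordinate rectangle *large* if its sides are at least $100r$. Call two large rectangles *partners* if their distance exceeds $2r$ and their linking number is $\pm1$. For a large rectangle $\gamma$, let
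$$\Sigma_\gamma(v)\subseteq H_1(\gamma^{+r};V')=V'$$
be the non-empty set of classes of the cycles occurring in $\alpha(U(v\gamma))$.

If $\gamma'$ is a partner, the commutator of $\alpha(U(v\gamma))$ and $\alpha(U(v'\gamma'))$ is $\omega(v,v')^{\pm1}$. Their supports are disjoint, so the products of their terms are linearly independent. Comparing coefficients gives
$$\omega(w,w')=\omega(v,v')\qquad\text{for all } w\in \Sigma_\gamma(v),\ w'\in \Sigma_{\gamma'}(v').$$
Any choice of elements of the sets $\Sigma_{\gamma'}(v')$ is therefore an injection $V\to V'$. It is a bijection, by the same argument for $\alpha^{-1}$. Non-degeneracy of $\omega$ now shows that $\Sigma_\gamma(v)=\{g_\gamma v\}$, that $g_\gamma$ is an isomorphism, and that $g_{\gamma'}$ determines $g_\gamma$.

Hence rectangles with a common partner have the same map. This applies to rectangles that differ by a unit translation, by moving one side a unit, or by orientation. Every large rectangle also has partners in both of the other plane directions. So $g_\gamma=g$ is independent of $\gamma$, and $g$ preserves $\omega$.

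Finally, all terms of $\alpha(U(v\gamma))$ have the same commutation relations as $U(gv\gamma)$ with operators outside $\gamma^{+r}$. Letting $\gamma$ grow proves the claim. Uniqueness follows by testing on loops around $\ell$. ∎

The assignment $\alpha\mapsto g$ is clearly multiplicative. From now on $\alpha$ is a duality.

**Lemma 3.2.** *The automorphism $\theta_v=\beta'_v\beta_{gv}^{-1}$ is a circuit with two layers, whose gates are supported in boxes of size $O(r)$ centered on $\ell$.*

*Proof.* Apply Lemma 2.4 to a grid with spacing $1$ along $\ell$ and spacing $O(r)$ across it, with $\ell^{+r}$ well inside one column of cells. The factors $N_K$ and the spins in this column form a spin chain.

All other tensor factors are supported outside $\ell^{+r}$, so $\beta'_v$ and $\beta_{gv}$ coincide on them and preserve them. Both therefore restrict to QCA of the chain, of finite order and spread $O(r)$. Their ratio $\theta_v$ acts only on the chain.

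By [GNVW12], a QCA on a chain of matrix algebras has a multiplicative index in $\mathbb Q_{>0}$. If the index is $1$, it is a two layer circuit with gates comparable to its spread. QCA of finite order have index $1$, which settles the finite setting.

In the infinite setting the same argument needs no index. Group the chain into intervals $F_n$ much longer than the spread. Taking support algebras gives
$$\theta_v(F_{2n}\otimes F_{2n+1})=R_n\otimes L_{n+1},$$
where $L_n,R_n$ are commuting factors generating $F_{2n-1}\otimes F_{2n}$. They are of type I because the displayed tensor product is. They are infinite dimensional because each contains a spin. One layer of gates therefore moves $L_n,R_n$ to $F_{2n-1},F_{2n}$. What remains preserves each $F_{2n}\otimes F_{2n+1}$, and so is a second layer. ∎

### 3.2 Constructing the braiding

Let $\Gamma$ be the grid with vertices $L\mathbb Z^3$, where $L$ is large compared with all the lengths $O(r)$ below. The six edges of $\Gamma$ at a vertex $o$ are its *legs*, oriented away from $o$. Let $C_o$ be the box of radius $L/3$ about $o$, and let $p_i$ be the point where leg $i$ leaves it.

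Let $\ell$ be the line of leg $i$, and let $t$ be the coordinate along $\ell$ that vanishes at $p_i$. For a sufficiently large $R=O(r)$, define two algebras:

- $\mathcal O^-$ is generated by the algebras $\beta'_v(\mathcal B(\{t<-R\}))$, $v\in V$.
- $\mathcal O^+$ is generated by $\mathcal B(\{t>R\})$ and $\mathcal B(\mathbb R^3\setminus\ell^{+R})$.

**Definition 3.3.** A *switch of charge $v$* on leg $i$ is a duality equal to $\beta'_v$ on $\mathcal O^-$ and to $\beta_{gv}$ on $\mathcal O^+$.

Since $\mathcal O^-$ is $\beta'$-invariant and $\mathcal O^+$ is $\beta$-invariant, the switches form a group $\mathcal S_i$. Every charge occurs: keep the gates of $\theta_v$ centered at $t\le0$, and compose with $\beta_{gv}$.

Let $\mathcal U_i$ be the group of unitaries commuting with $\mathcal O^\pm$. They are supported near $p_i$. By Corollary 2.5, we have an exact sequence
$$1\to U(1)\to\mathcal U_i\xrightarrow{\ \operatorname{Ad}\ }\mathcal S_i\to V\to0.$$
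In particular, all switches have spread $O(r)$. We regard them as the objects of a categorical group. Its morphisms are $u:\sigma\to\operatorname{Ad}(u)\sigma$ for $u\in\mathcal U_i$, and its tensor product is composition.

**Lemma 3.4.** *Let $c$ be a $V$-cycle in $\Gamma$ with coefficients $c_i$ on the legs of $o$, and let $\sigma_i$ be switches of charge $c_i$. There is a unitary $x=s\,U(gc)$ such that:*

1. *$\operatorname{Ad}x$ agrees with $\sigma_i$ within distance $L/10$ of $p_i$.*
2. *Except near the $p_i$, it agrees with $\operatorname{Ad}\alpha(U(c))$ on $C_o$ and with $\operatorname{Ad}U(gc)$ elsewhere.*

*The unitary $s$ is supported near $C_o$, and up to phase it depends only on the $\sigma_i$. The spread of $\operatorname{Ad}s$ is $O(r)$.*

*Proof.* Along an edge $e$ of $\Gamma$, away from its ends, conjugation by $\alpha(U(c))U(gc)^*$ agrees with $\theta_{c(e)}$. Let $t_e$ be the finite circuit formed by the gates of $\theta_{c(e)}$ in the middle third of $e$, with $t_e=1$ if $c(e)=0$.

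By Lemma 2.2, the unitary $(\prod_et_e)^*\alpha(U(c))U(gc)^*$ is supported near the boxes $C_o$. Corollary 2.5(3) gives
$$\alpha(U(c))=\prod_et_e\ \prod_ot_o\ U(gc),\tag{2}$$
with $t_o$ supported near $C_o\cap\operatorname{supp}c$.

The operator $t_oU(gc)$ has the required properties for certain switches, each depending only on the leg and its coefficient. Multiplying by elements of the $\mathcal U_i$ produces any other switches. The two conditions determine $\operatorname{Ad}s$ on every generator, which gives the remaining claims. ∎

We say that $x$ is *twisted at $o$*. On legs with $c_i=0$ we take $\sigma_i=\mathrm{id}$ unless another switch is specified. Products of twisted operators are twisted, and their switches multiply. For two of them, put
$$\langle x,x'\rangle=\frac{[x,x']}{\Omega(gc,gc')}=s\cdot\operatorname{Ad}U(gc)(s')\cdot\operatorname{Ad}U(gc')(s^*)\cdot s'^*.$$
This depends only on the switches, and not on the cycles away from $o$.

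We will use two elementary rules. A scalar commutator $[x,x']$ is unchanged if:

- **(a)** one operator is multiplied, on either side, by a unitary commuting with the other;
- **(b)** both are multiplied on the left by a unitary $u$ with $xux^*=x'ux'^*$.

**Lemma 3.5.** *Let $\eta,\eta'$ be loops in $\Gamma$. Suppose either that they meet in one vertex, or that $v=w$ and they meet in one edge, traversed in the same direction. Let $x_o,x_o'$ be the twisted operators that (2) gives for $v\eta$ and $w\eta'$. Then*
$$\prod_{o\in\eta\cap\eta'}\langle x_o,x'_o\rangle=\Delta_g(v,w)^{-J(\eta,\eta')}.$$

*Proof.* The commutator of $\alpha(U(v\eta))$ and $\alpha(U(w\eta'))$ is $\Omega(v\eta,w\eta')$. In (2), move the factors of unshared edges to the far left and those of unshared vertices to the far right. They are supported in boxes far from the other loop, so rule (a) deletes them. Rule (b) deletes the common factor $t_e$ of a shared edge. The commutator of what remains is $\Omega(gv\eta,gw\eta')\prod_o\langle x_o,x'_o\rangle$. Now apply (1). ∎

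Fix three distinct legs $i,j,k$ of $o$. Let $\gamma_j$ be a loop in $\Gamma$ that enters $o$ through $j$ and leaves through $i$, and similarly $\gamma_k$. For $\sigma\in\mathcal S_i$ of charge $v$, let $x_j(\sigma)$ be a twisted operator for $v\gamma_j$ with switch $\sigma$ on leg $i$. Define
$$\{\sigma,\tau\}_{jk}=\langle x_j(\sigma),x_k(\tau)\rangle .$$

Conjugation by this unitary agrees with $[\sigma,\tau]$ around $p_i$, and with the identity elsewhere. So it lies in $\mathcal U_i$ and implements $[\sigma,\tau]$. It is independent of the switch on leg $j$, because $\mathcal U_j$ commutes with $x_k(\tau)$ and with $\mathcal U_i$. The same holds for leg $k$.

Recall the classification of braided categorical groups with group of isomorphism classes $V$ and automorphism group $U(1)$ [JS93, Section 3]. The self-braiding is a function $q:V\to U(1)$ with $q(-v)=q(v)$, and $q(v+w)/q(v)q(w)$ is the double braiding. This quadratic form determines the braided categorical group up to equivalence.

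**Proposition 3.6.** *The bracket $\{\,,\}_{jk}$ is a braiding on the categorical group of switches. For one of the two orders of $j,k$, independent of $\alpha$, its quadratic form $q(v)=\{\sigma,\sigma\}_{jk}$ satisfies $(g,q)\in\mathbf{Ps}(A)$ whenever $j,k$ are opposite legs. If $g=1$, the bracket is independent of $j,k$.*

*Proof.* We may take $x_j(\sigma\sigma')=x_j(\sigma)x_j(\sigma')$ and $x_j(\operatorname{Ad}u)=u$. The commutator identities then give
$$\{\sigma\sigma',\tau\}=\sigma(\{\sigma',\tau\})\{\sigma,\tau\},\qquad \{\sigma,\tau\tau'\}=\{\sigma,\tau\}\,\tau(\{\sigma,\tau'\}),$$
$$\{\operatorname{Ad}u,\tau\}=u\,\tau(u)^*,\qquad\{\sigma,\operatorname{Ad}u\}=\sigma(u)u^*.$$
These are the hexagon and naturality axioms.

Next we change a leg. Let $\sigma,\tau$ have charges $v,w$, and let $m\notin\{i,j,k\}$. We may take $x_m(\sigma)=x_j(\sigma)z$, where $z$ is twisted along a loop entering through $m$ and leaving through $j$. Then
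$$\{\sigma,\tau\}_{mk}=\langle z,x_k(\tau)\rangle\,\{\sigma,\tau\}_{jk}.$$
The first factor is a scalar, and by rule (a) it is independent of the switches. Compute it by Lemma 3.5, using loops that meet only at $o$. It is $\Delta_g(v,w)^{\pm1}$ if the pairs $\{m,j\}$ and $\{k,i\}$ alternate in the projection along $\delta$, and it is $1$ otherwise. The second leg can be changed in the same way. If $g=1$, all these factors are $1$, which proves the last claim.

If $j,k$ are opposite, choose $m$ so that the cyclic order is $i,j,m,k$. In the sequence
$$(j,k)\to(m,k)\to(m,j)\to(k,j),$$
only the middle step has alternating pairs. Hence the double braiding is
$$\{\sigma,\tau\}_{jk}\{\tau,\sigma\}_{jk}=\{\sigma,\tau\}_{jk}\{\sigma,\tau\}_{kj}^{-1}=\Delta_g(v,w)^{\pm1}.$$
The sign depends only on the legs, and exchanging $j$ and $k$ inverts $q$. ∎

### 3.3 The homomorphism

Fix such legs $i,j,k$ at the origin once and for all, and write $(g_\alpha,q_\alpha)$ for the resulting pair.

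**Theorem 3.7** (cf. Theorem A). *The pair $(g_\alpha,q_\alpha)$ is independent of the large number $L$. It defines a homomorphism $\mathbf{Dual}(A)\to\mathbf{Ps}(A)$ which is trivial on $\mathbf{QCA}_3$.*

*Proof.* Call $(x_j,x_k)$ a *test pair* for $v$ if the following hold for $n=j,k$.

- The unitary $x_n$ is supported near $\gamma_n$, and $\operatorname{Ad}x_n$ has spread $O(r)$.
- $\operatorname{Ad}x_n$ agrees with $\operatorname{Ad}\alpha(U(v\gamma_n))$ within distance $L/5$ of $o$, and with $\operatorname{Ad}U(gv\gamma_n)$ beyond distance $2L/5$.
- $\operatorname{Ad}x_j$ and $\operatorname{Ad}x_k$ agree around leg $i$, between distances $L/10$ and $L/2$ from $o$.

The pair $(x_j(\sigma),x_k(\sigma))$ is an example. For any test pair, Corollary 2.5(3) writes $x_nx_n(\sigma)^*$ as a unitary on leg $i$ times a unitary on leg $n$. The two unitaries on leg $i$ induce the same automorphism, so they agree up to phase. Rules (a) and (b) give
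$$q_\alpha(v)=[x_j,x_k]/\Omega(gv\gamma_j,gv\gamma_k)$$
for every test pair. Keeping the unitaries $s$ and rescaling the loops turns our example into a test pair for $L+1$. This proves independence of $L$.

Now let $\alpha'$ be a second duality, with invariants $(g',q')$. Put $U_n=U(g'v\gamma_n)$. Take a test pair $s_nU_n$ for $(\alpha',v)$, constructed with radius $L/4$ in place of $L/3$. Take a test pair $x_n$ for $(\alpha,g'v)$, constructed with radius $L/3$. Then $\alpha(s_n)x_n$ is a test pair for $(\alpha\alpha',v)$. Since $\operatorname{Ad}x_n=\operatorname{Ad}\alpha(U_n)$ on a box containing the $\alpha(s_n)$, we have
$$\alpha(s_j)x_j\,\alpha(s_k)x_k=\alpha(s_jU_js_kU_j^*)\,x_jx_k,$$
and likewise with $j,k$ exchanged. Moreover $s_jU_js_kU_j^*=q'(v)\,s_kU_ks_jU_k^*$. Therefore $q_{\alpha\alpha'}(v)=q_\alpha(g'v)q'(v)$.

If $\alpha$ is a circuit, its gates do not change the class of a cycle in a sufficiently thick tube, so $g=1$. Let $u$ be the product of its gates within distance $L/3$ of $o$. The operators $uU(v\gamma_n)u^*$ form a test pair, so $q=1$. For an ordinary QCA, the $U(v\gamma_n)$ themselves form a test pair. Finally, adding ancillas preserves test pairs. ∎

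## 4. Classification of dualities

### 4.1 Dualities with trivial invariants

We need the standard vanishing of cohomology in the presence of Rokhlin projections (see, for example, [Izu04]).

**Lemma 4.1.** *Let $H$ be a finite abelian group and let $\sigma_h$, $h\in H$, be automorphisms. Let $P_h$ be projections with sum $1$ such that $\sigma_h(P_k)=P_{h+k}$. Assume that the unitaries $s(h)$ and $u(h,k)$ below commute with all the $P_l$.*

1. *If $s(h+k)=s(h)\sigma_h(s(k))$, then $s(h)=z\,\sigma_h(z)^*$, where $z=\sum_ks(k)P_k$.*
2. *If $u(h,k)u(h+k,l)=\sigma_h(u(k,l))u(h,k+l)$, then $u(h,k)=\sigma_h(a_k)a_ha_{h+k}^*$, where $a_h=\sum_lu(h,l)P_{h+l}$.*

*Proof.* The elements $z$ and $a_h$ are unitary. Substitution gives $\sigma_h(z)=s(h)^*z$ and $\sigma_h(a_k)a_h=u(h,k)a_{h+k}$. ∎

Such projections exist at every point of a line $\ell$. Let $\mu$ be a *meridian*, the boundary of a $2\times2$ square perpendicular to $\ell$ and centered on it. Since $\lambda(\mu,\mu)=0$, the operators $U(w\mu)$ span a copy of $\mathbb C[V]$. For a suitable orientation, $\beta_v(U(w\mu))=\omega(v,w)U(w\mu)$. Thus $\beta$ permutes the minimal projections of this algebra simply transitively.

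**Proposition 4.2.** *Suppose $(g_\alpha,q_\alpha)=(1,1)$. For large $L$ there is a circuit $\xi$ that coincides with $\alpha$ on $\mathcal A_\Gamma$. If $\alpha$ fixes the plaquette operators outside a slab $|x_3|\le D$, then all gates of $\xi$ can be taken in a slab.*

*Proof.* *Step 1: all the quadratic forms are trivial.* Since $g=1$, Proposition 3.6 gives a form $q_{o,i}$ for every vertex and leg, independent of $j,k$.

The operators $x_j(\sigma)x_k(\sigma)^{-1}$ and $x_k(\sigma)^{-1}$ share only leg $k$ at $o$, and they have the same switch there. Their normalized commutator gives $q_{o,k}=q_{o,i}^{-1}$. For an edge $e$ with ends $o,o'$, Lemma 3.5 gives $q_{o,e}(v)\,q_{o',e}(-v)=1$. One of these forms is $q_\alpha=1$, so all of them are $1$.

*Step 2: strict switches.* By the classification recalled above, each categorical group of switches is braided equivalent to the trivial one. So there is a braided monoidal section $v\mapsto\sigma_v$. Its tensorator is a 2-cocycle $u(v,w)\in\mathcal U_i$ with
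$$\sigma_v\sigma_w=\operatorname{Ad}u(v,w)\,\sigma_{v+w}.$$
Apply Lemma 4.1(2), using a meridian just beyond $t=R$. Increase $R$ by $O(r)$ so that the $a_v$ belong to $\mathcal U_i$, and replace $\sigma_v$ by $\operatorname{Ad}(a_v^*)\sigma_v$. The new section has trivial tensorator and is still braided. Thus, on every leg,
$$\sigma_v\sigma_w=\sigma_{v+w},\qquad\{\sigma_v,\sigma_w\}=1.$$

*Step 3: the vertices.* Let $V_o\subset V^6$ be the group of coefficients on the legs of $o$ with sum zero. For $f\in V_o$, let $s_o(f)$ be the unitary of Lemma 3.4 for the switches just chosen. Let $\beta_f$ be the action, around $C_o$, of $\operatorname{Ad}U(c)$ for any cycle in $\Gamma$ with coefficients $f$. By uniqueness,
$$s_o(f)\,\beta_f(s_o(f'))=\kappa(f,f')\,s_o(f+f')$$
for a scalar 2-cocycle $\kappa$.

The bicharacter $\kappa(f,f')/\kappa(f',f)$ is the normalized commutator of the twisted operators. By Step 2 it is trivial on flows along two paths that share exactly one leg. It is then trivial on two flows along the same path, because the path from $j$ to $i$ is the sum of those from $j$ to $k$ and from $k$ to $i$. The paths ending in a fixed leg generate $V_o$. So $\kappa$ is symmetric, hence a coboundary, and we rescale $s_o$ to make $\kappa=1$.

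Use meridians on five legs, just outside a box containing all the $s_o(f)$. Lemma 4.1(1) gives unitaries $z_o$, supported near $C_o$, with $s_o(f)=z_o\beta_f(z_o)^*$. The layer $\xi_1=\operatorname{Ad}\prod_oz_o$ satisfies
$$\xi_1(U(c))=\prod_os_o(c|_o)\ U(c)$$
for every cycle $c$ in $\Gamma$.

*Step 4: the edges.* By this formula, $\xi_1(U(c))\alpha(U(c))^*$ is supported near the middle thirds of the edges, and conjugation by it has spread $O(r)$. Its action around an edge $e$ depends only on $c(e)$. By Corollary 2.5, up to a phase,
$$\xi_1(U(c))=\prod_ew_e(c(e))\ \alpha(U(c)),$$
with $w_e(v)$ supported near the middle third of $e$. Since $\operatorname{Ad}\xi_1(U(c))$ is multiplicative in $c$, there are scalar 2-cocycles $\kappa_e$ with
$$w_e(v)\,\beta'_v(w_e(v'))=\kappa_e(v,v')\,w_e(v+v').$$

Both $\xi_1$ and $\alpha$ preserve the commutators $\Omega$. Applying this to two loops that share only the edge $e$ shows that $\kappa_e$ is symmetric. So we may assume $\kappa_e=1$.

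Apply Lemma 4.1(1) to $\beta'$, using the image under $\alpha$ of the projections of a meridian one quarter of the way along $e$. We obtain unitaries $z_e$, in disjoint thin boxes, with $w_e(v)=z_e\beta'_v(z_e)^*$. The layer $\xi_2=\operatorname{Ad}\prod_ez_e$ satisfies
$$\xi_2\alpha(U(c))=\nu(c)\,\xi_1(U(c)),\qquad \nu(c)\in U(1).$$

*Step 5: the phases.* The function $\nu$ is a character of the $V$-cycles in $\Gamma$. As $U(1)$ is divisible, it extends to the 1-chains of $\Gamma$, so $\nu(c)=\prod_e\nu_e(c(e))$. Each $\nu_e$ is implemented by conjugation with a meridian operator on $e$. These operators form a layer $\xi_3$ with $\xi_3(U(c))=\nu(c)U(c)$. Take $\xi=\xi_2^{-1}\xi_1\xi_3$.

For the last claim, note that $\operatorname{Ad}\alpha(U(c))$ agrees with $\operatorname{Ad}U(c)$ far from the slab. This is because $c$ coincides locally with a cycle in a small box.

At vertices far from the slab we may therefore skip Step 2 and take $s_o=z_o=1$, and Step 4 applies unchanged. On edges joining two such vertices, take $w_e=z_e=1$. Then $\nu$ is trivial on all cycles made of these edges, so its extension can be chosen trivial on these edges. ∎

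**Theorem 4.3** (cf. Theorem A). *The map $\mathbf{QCA}_3\to\mathbf{Dual}(A)$ is injective, and its image is the kernel of $\alpha\mapsto(g_\alpha,q_\alpha)$.*

*Proof.* Suppose $\alpha$ has trivial invariants. Then $\xi^{-1}\alpha$ fixes $\mathcal A_\Gamma$. It preserves the commutant $N\otimes M$, where $N=\bigotimes_KN_K$, and is an ordinary QCA of this spin net. Add ancillas containing a copy of $N$. Swapping each $N_K$ with its copy is a layer, and it conjugates $\xi^{-1}\alpha$ to a duality fixing all of $\mathcal A$. Together with Theorem 3.7, this identifies the kernel.

For injectivity, suppose $\mathrm{id}\otimes\psi$ is a circuit. Let $\alpha$ consist of its gates indexed by points with $x_3\le0$. Then $\alpha$ has trivial invariants and fixes the plaquette operators outside a slab. Choose $\xi$ in a slab by Proposition 4.2.

The ordinary QCA $\xi^{-1}\alpha$ of $N\otimes M$ agrees with $\mathrm{id}_N\otimes\psi$ far below the slab, and with the identity far above it. Hence $\mathrm{id}_N\otimes\psi$ is a product of two QCA, each acting only on a half-space.

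Any such QCA $\psi_0$ is trivial in $\mathbf{QCA}_3$, by the usual swindle (cf. [Lud26]). Let $\psi_n$ be its translate by $n$ steps into the half-space, acting on fresh spins. Only finitely many copies occur at each site, and
$$\psi_0\otimes(\psi_1^{-1}\otimes\psi_2)\otimes\cdots=(\psi_0\otimes\psi_1^{-1})\otimes(\psi_2\otimes\psi_3^{-1})\otimes\cdots .$$
A QCA tensored with its inverse is a circuit whose depth and gate size are controlled by the spread [ANW11]. So all the brackets are circuits, uniformly, and $\psi_0$ is trivial. ∎

### 4.2 Examples of dualities

Write $A=\bigoplus_i\mathbb Z_{n_i}$ and $\zeta_i=e^{2\pi\sqrt{-1}/n_i}$. Then $V$ is the orthogonal sum of groups $V_i$ with electric and magnetic generators $e_i,m_i$, where $b(e_i,m_i)=\zeta_i$.

**Example 4.4. Wegner duality.** Since $\lambda(\gamma'+2\delta,\gamma)=\lambda(\gamma,\gamma')$, the assignment
$$U(e_i\gamma)\mapsto U(m_i\gamma),\qquad U(m_i\gamma)\mapsto U(e_i(\gamma+2\delta))^*$$
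defines a duality $S_i$ fixing the other cyclic factors. On charges it acts by $e_i\mapsto m_i$ and $m_i\mapsto-e_i$.

**Example 4.5. Entanglers** (cf. [TW20]). Represent $\mathcal A$ on $\ell^2(Z_1(A))$, with 't Hooft loops acting by translations and Wilson loops by multiplication operators. This is faithful, since $\mathcal A$ is a union of matrix algebras.

Suppose $\Phi:Z_1(A)\to U(1)$ is such that, for each plaquette $p$, the ratio $\Phi(F+a\,\partial p)/\Phi(F)$ depends only on $F$ within a fixed distance of $p$. This ratio is then a function of nearby Wilson loops. So $\operatorname{Ad}\Phi$ is a duality fixing all Wilson loops.

For $i\ne j$ and $d=\gcd(n_i,n_j)$, define $T_{ij}$ by
$$\Phi(F)=e^{2\pi\sqrt{-1}\,\lambda(F_i,F_j)/d}.$$
For odd $n=n_i$, define $T_i$ by $\Phi(F)=\zeta_i^{\frac{n+1}{2}\lambda(F_i,F_i)}$. Locality is clear in both cases.

For even $n=n_i$, lift $F_i$ to an integer cycle $\widehat F=\widetilde F+nk$, where the chain $\widetilde F$ has entries in $\{0,\dots,n-1\}$. Define $T_i$ by
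$$\Phi(F)=e^{\pi\sqrt{-1}\,\lambda(\widehat F,\widehat F)/n}\,(-1)^{J(\widetilde F,k)}.$$
Changing the lift by $n\gamma$ multiplies each of the two factors by $(-1)^{J(\widetilde F,\gamma)}$, so $\Phi$ is well defined. The plaquette ratio depends only on $\widehat F$ in a box about $p$. Cycles mod $n$ in any graph lift to integer cycles in that graph, so two cycles that agree in the box have lifts that agree there. This proves locality.

For distant loops $\gamma,\gamma'$, the commutator of $\operatorname{Ad}\Phi(U(a\gamma))$ with $U(a'\gamma')$ is the mixed second difference of $\Phi$. The term with $J$ does not contribute, since $J$ has finite range. Reading off the charges, we find
$$T_i:\ m_i\mapsto m_i+e_i,\qquad T_{ij}:\ m_i\mapsto m_i+\tfrac{n_j}{d}e_j,\quad m_j\mapsto m_j+\tfrac{n_i}{d}e_i.$$
The other generators of $V$ are fixed.

**Proposition 4.6** (cf. Theorem A). *If the $n_i$ are prime powers, or if there is only one factor, the invariants of the $S_i$, $T_i$ and $T_{ij}$ generate $\mathbf{Ps}(A)$.*

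*Proof.* We first generate $\mathrm{Sp}(V)$. The maps $S_i,T_i$ generate $SL(2,\mathbb Z_{n_i})$ on $V_i$, which settles the case of one factor. Otherwise we treat one prime at a time and let $n_1$ be maximal.

The maps $T_1$, $T_{1j}$ and $S_jT_{1j}S_j^{-1}$, for $j\ne1$, fix $e_1$. The group they generate is transitive on vectors with $m_1$-coefficient $1$. The same holds with $1$ replaced by any index $j$ with $n_j=n_1$.

A vector of order $n_1$ has a unit coordinate in some such $V_j$. It can therefore be moved to $m_j$, then to $m_j+m_1$, then to $m_1$, and finally to $e_1$. Given $g\in\mathrm{Sp}(V)$, we may thus assume $ge_1=e_1$. Then $gm_1$ has $m_1$-coefficient $1$, so we may also assume $gm_1=m_1$. Induct on $V_1^\perp$.

It remains to generate $\mathrm{Hom}(V,\pm1)$. Let $n=n_i$ be even, and let $(g,q)$ be the invariants of $T_i$. Write $a_i$ for the $m_i$-coefficient of $v$. If $a_i=0$, then $T_i$ fixes $U(v\gamma)$, so $q(v)=1$. Also $\Delta_g(v,v')=\zeta_i^{a_ia_i'}$. Hence $q$ depends only on $a_i$, and $q(m_i)^2=\zeta_i$.

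It follows that $T_i^n$ has invariants $(1,q^n)$, where $q^n(v)=(-1)^{a_i}$. These characters and their conjugates by the $S_i$ generate $\mathrm{Hom}(V,\pm1)$. ∎

Theorems 3.7 and 4.3 and Proposition 4.6 prove Theorem A. Corollary B is the case of one cyclic factor. For $N=2$, the group $\mathbf{Ps}(\mathbb Z_2)$ consists of the automorphisms of $M_2(\mathbb C)$ that permute the Pauli matrices up to phase. This is the rotation group $S_4$ of the octahedron.

## 5. Non-abelian gauge groups

Let $G$ be a compact Lie group with finite center $Z$. Put $L^2(G)$ on each edge and a neutral infinite dimensional spin on each vertex. Let $P_x$ be the projection onto the vectors invariant under gauge transformations at $x$.

For any spin net with commuting projections $P_x$ of bounded diameter, define the *reduced algebra* as follows. It consists of the local operators commuting with all $P_x$, modulo those annihilated by a finite product of the $P_x$. The algebra of a box is the image of the operators supported in it, and bounded spread is defined using boxes.

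In our case the reduced algebra is the observable algebra $\mathcal B_G$. By averaging, each of its elements has a gauge invariant representative. For finite abelian $G$, it is the algebra $\mathcal B$ of Section 2 in the infinite setting.

We use one observation. Suppose $P_x=p\otimes P'$, where $p$ is a rank one projection on one spin and commutes with every $P_y$. Then we may delete that spin and compress all the projections by $p$. Indeed, the maps $a\mapsto pap$ and $a'\mapsto p\otimes a'$ induce mutually inverse bounded spread isomorphisms of reduced algebras. This can be done at many spins at once, using for each operator only the nearby ones.

**Proposition 5.1** (cf. Theorem C). *There is a bounded spread isomorphism $\mathcal B_G\cong\mathcal B_Z$.*

*Proof.* We use a unitary gauge, in the spirit of [tH81]. By the descending chain condition on closed subgroups, some tuple in $G^k$ has centralizer $Z$. By the slice theorem, the conjugation representation on $L^2(G^k)$ then contains $L^2(G/Z)$.

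Divide the lattice into equal cubes, each containing at least $k$ independent cycles. In each cube choose a root $\rho$ and a spanning tree. Let $h_x$ be the holonomy along the tree from $\rho$ to $x$. Replace the edge variables $u_{xy}$ by the $h_x$, $x\ne\rho$, and by $\tilde u_{xy}=h_xu_{xy}h_y^{-1}$ for the edges outside the trees. This change of variables is implemented by layers of local unitaries.

For $x\ne\rho$, the projection $P_x$ is now the rank one projection onto constant functions of $h_x$. Delete these spins.

The gauge group at $\rho$ conjugates the remaining variables inside its cube. Together with a neutral spin, they carry every irreducible representation of $G/Z$ with countably infinite multiplicity. So they are equivariantly isomorphic to $L^2(G/Z)\otimes\ell^2$. Let $s_\rho\in G/Z$ be the new variable.

Choose a Borel section $s\mapsto\hat s$ of $G\to G/Z$. For an edge $e$ from the cube of $\rho$ to that of $\rho'$, write
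$$\hat s_\rho^{-1}\,\tilde u_e\,\hat s_{\rho'}=z_e\,\hat t_e,\qquad z_e\in Z,\quad t_e\in G/Z.$$
This is again a local, measure preserving change of variables.

A gauge transformation at $\rho$ translates $s_\rho$ and fixes the $t_e$. It acts on the adjacent $z_e$ by a $Z$-gauge transformation depending on $s_\rho$, and central elements give all $Z$-gauge transformations. Hence $P_\rho$ is the product of the projection onto constant functions of $s_\rho$ with the Gauss law projection for the $z_e$. Delete the spins $s_\rho$.

What remains is $Z$-gauge theory on the graph obtained by contracting the cubes, together with one free infinite dimensional spin per cube. The same procedure applied to the group $Z$, with the same cubes, gives the same algebra. ∎

Theorem C follows. By Proposition 3.1, a bounded spread isomorphism $\mathcal B_Z\cong\mathcal B_{Z'}$ forces $\widehat Z\times Z\cong\widehat{Z'}\times Z'$, and hence $Z\cong Z'$. Bounded spread isomorphisms preserve dualities and circuits, so Theorem A computes the duality group of $\mathcal B_G$.
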